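\documentclass[screen, nonacm]{acmart}
\usepackage[UKenglish]{babel}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{bm}

\newtheorem{observation}{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bids}{\mathcal{B}}
\newcommand{\cover}{\mathcal{C}}
\newcommand{\gadget}{\mathcal{G}}
\newcommand{\bid}{\bm{b}}
\newcommand{\cb}{\bm{c}}
\newcommand{\eb}{\bm{e}}
\newcommand{\lb}{\bm{l}}
\newcommand{\pb}{\bm{p}}
\newcommand{\qb}{\bm{q}}
\newcommand{\sv}{\bm{s}}
\newcommand{\ub}{\bm{u}}
\newcommand{\xb}{\bm{x}}
\newcommand{\zb}{\bm{z}}
\newcommand{\ones}{\bm{1}}
\newcommand{\db}{\bm{\delta}}

\begin{document}
\title{Learning Strong Substitutes Demand by Counting Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldberg, Lock and Marmolejo-Coss\'io showed that, for a fixed number $n$ of goods, it takes $\Theta(B^n + B\log M)$ demand queries to learn a strong substitutes demand expressed by $B$ positive and negative bids of magnitude $M$. We give a short proof of both halves of this theorem. The upper bound rests on one observation: the total number of items demanded reveals the cumulative distribution function of the bid weights, and this function is monotone even when some weights are negative. For the lower bound, we write a variant of their `island gadget' as an alternating sum, so that one factorisation yields all the properties required of it. Both arguments also improve the dependence on $n$.
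\end{abstract}

\maketitle

\section{Introduction}
In Klemperer's Product-Mix Auction \cite{Kle10}, a buyer describes her preferences over $n$ goods by a list of bids. Each bid names a price for every good and carries a weight, which is the number of items it asks for. Once negative weights are allowed, such lists can represent all strong substitutes preferences \cite{BKL24}. A buyer may not know which list represents her, but she may be able to say what she would buy at any given prices. How many such \emph{demand queries} does it take to recover the list?

Goldberg, Lock and Marmolejo-Coss\'io \cite{GLM22} answered this question. For $B$ bids with entries at most $M$, they gave an algorithm that makes
\begin{equation}\label{eq:old-upper}
O\left(Bn^2\log M + 2^n n!\binom{Bn^2}{n}\right)
\end{equation}
queries, and they proved lower bounds of
\begin{equation}\label{eq:old-lower}
\Omega(B\log M) \qquad\text{and}\qquad \Omega\left(\left(\frac{B-2^{n+1}}{8n^2}\right)^{n}\right).
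\end{equation}
For constant $n$, these combine to $\Theta(B^n + B\log M)$. Their algorithm reconstructs the arrangement of hyperplanes across which demand changes, and probes $2^n n!$ simplices around each of its vertices. Their second lower bound hides a small gadget in price space, and analyses it through a series of case distinctions. This paper proves the theorem without the arrangement and without the case analysis of the gadget.

\subsection{Our Contributions}
Section~\ref{sec:prelim} sets out the model. In Section~\ref{sec:cumulative} we observe that the number of items in a demanded bundle tells us the total weight $F(\qb)$ of the bids $\bid \leq \qb$. The function $F$ determines the bid list, and the law of aggregate demand says that $F$ is monotone.

Sections~\ref{sec:positive} and~\ref{sec:general} use $F$ to learn the list. As a warm-up, we recover the $O(nB\log M)$ bound of \cite{GLM22} for positive bids. In the general case, we cut price space into boxes until $F$ agrees at the lowest and highest corner of each box, at which point it is constant on each box. This takes $2(B+1)^n + O(nB\log(nM))$ queries, which implies \eqref{eq:old-upper} for every $n$.

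Section~\ref{sec:lower} proves the lower bounds \eqref{eq:old-lower}, with the denominator $8n^2$ improved to about $2n^2$, as well as the $\Omega((M/4)^n)$ bound of \cite{GLM22} for lists that need not be valid. Note that \eqref{eq:old-lower} tacitly requires $M$ to be large enough relative to $B$, because $(M+1)^n+1$ queries always suffice to tabulate $F$. Corollary~\ref{cor:main}, our statement of the main theorem, makes this explicit. For fixed $n \geq 2$, it gives the query complexity for all $B$ and $M$.

Our proofs use one outside result, the criterion for validity of a bid list from \cite{BGKL}. It is needed only for the lower bound, where \cite{GLM22} uses it too.

\subsection{Related Work}
The only earlier proof of the theorem that we know is that of \cite{GLM22}, and we keep several of its ideas. These are the coordinate-by-coordinate search for a positive bid, the recovery of weights by inclusion--exclusion, and the plan of refining a subdivision whenever two points in one cell disagree. In our notation, their `delta query' returns $F(\qb) - F(\qb-\eb^1)$. This difference need not be monotone in the presence of negative bids, and our simplification comes from working with $F$ itself. The adversary argument and the boundary bids in Section~\ref{sec:adversary} are also theirs, and our gadget is a small modification of their island gadget. What is new there is the analysis of the gadget.

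Cutting a discrete box along axis-parallel hyperplanes found by binary search is an established technique in exact learning. Bshouty, Goldberg, Goldman and Mathias \cite{BGGM98} use it to learn unions of boxes from membership and equivalence queries. In our setting, monotonicity tells us when to stop, so no equivalence queries are needed. Reading demand as a distribution function of buyers' values is standard in the pricing literature; see \cite{KL03} for one dimension and \cite{CLM26} for several. That literature concerns approximation from random feedback, whereas we identify a signed measure exactly.

\section{Preliminaries}\label{sec:prelim}
Let $[n] = \{1,\ldots,n\}$ and $[n]_0 = [n]\cup\{0\}$. We write $\eb^i$ for the $i$-th unit vector of $\R^n$, and set $\eb^S = \sum_{i\in S}\eb^i$ and $\ones = \eb^{[n]}$. Vectors are compared entry by entry, and logarithms are binary. For a statement $P$, we let $\chi(P)$ be $1$ if $P$ holds and $0$ otherwise. Besides the goods in $[n]$ there is a \emph{reject good} $0$, and the $0$-th entry of every price or bid vector is understood to be zero. The model below is that of \cite{GLM22}.

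\subsection{Strong-Substitutes Demand}
A bidder has a valuation $v$ on a finite set of \emph{bundles} $\xb\in\Z^n_+$. At prices $\pb\in\R^n$, she demands the bundles that maximise her utility $v(\xb)-\pb\cdot\xb$.

\begin{definition}[cf.~\cite{GLM22,ST15}]
Demand is \emph{strong substitutes} if the following hold whenever $\xb$ and $\xb'$ are uniquely demanded at prices $\pb$ and $\pb'\geq\pb$, respectively.
\begin{itemize}
\item \emph{Gross substitutes} (GS): $x'_i\geq x_i$ for every good $i$ with $p'_i=p_i$.
\item \emph{Law of aggregate demand} (LAD): $\|\xb'\|_1\leq\|\xb\|_1$.
\end{itemize}
\end{definition}

\subsection{Bid Lists}
A \emph{bid list} $\bids$ is given by a weight function $w:\Z^n\to\Z$ of finite support. Its \emph{bids} are the vectors $\bid$ with $w(\bid)\neq0$. We add lists by adding their weight functions. At prices $\pb$, a bid $\bid$ \emph{demands} each good $i\in[n]_0$ that maximises its \emph{surplus} $b_i-p_i$. For non-empty $I\subseteq[n]_0$, let
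\[
\omega_{\bids}(I;\pb) = \text{the total weight of the bids that demand every good in $I$ at $\pb$.}
\]
This quantity is additive in $\bids$.

If each bid demands just one good, $\pb$ is \emph{non-marginal}, and the list demands the single bundle with entries $x_i=\omega_{\bids}(\{i\};\pb)$. At any other $\pb$, it demands the integer points in the convex hull of the bundles demanded at non-marginal prices arbitrarily near $\pb$. The list is \emph{valid} if its demand is the strong substitutes demand of some valuation.

\begin{theorem}[Baldwin, Goldberg, Klemperer and Lock \cite{BGKL}]\label{thm:valid}
A bid list $\bids$ is valid if and only if $\omega_{\bids}(\{i,j\};\pb)\geq0$ for all $\pb\in\R^n$ and all distinct $i,j\in[n]_0$.
\end{theorem}

Call $\pb$ \emph{generic} if $p_i-p_j\notin\Z$ for all distinct $i,j\in[n]_0$. As bids are integral, generic prices are non-marginal for every list. Throughout, we fix the generic vector $\db=\frac{1}{n+1}(1,2,\ldots,n)$.

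\subsection{The Computational Problem}
Let $B\geq1$ and $M\geq2$. An unknown valid list has at most $B$ bids, all in $[M]_0^n$.\footnote{The algorithms of \cite{GLM22} also take bids to be non-negative. If bids lie in $\{-M,\ldots,M\}^n$ for a known $M$, our algorithms work on that box, with $-(M+1)\ones$ in place of $-\ones$ in Lemma~\ref{lem:F}.} A \emph{demand oracle} answers a query $\pb\in\R^n$ with a bundle demanded at $\pb$, chosen adversarially if there are several. We write $Q_n(B,M)$ for the worst-case number of queries that the best deterministic algorithm needs to output the list. Our algorithms need not know $B$ or $M$, and our lower bounds apply to algorithms that know both.

\begin{observation}\label{obs:generic}
When proving lower bounds, we may assume that all queries are generic.
\end{observation}
\begin{proof}
Given $\pb$, choose $\varepsilon>0$ such that $\pb+t\db$ is generic for all $0<t\leq\varepsilon$. This choice does not depend on the list. No bid changes its good along this half-open segment, so the oracle may answer the query $\pb$ with the bundle demanded at $\pb+\varepsilon\db$.
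\end{proof}

\section{Weighing Bids with a Demand Oracle}\label{sec:cumulative}
Fix a valid list with bids in $[M]_0^n$. For $\qb\in\Z^n$, let $\xb(\qb)$ be the bundle demanded at the generic prices $\qb+\db$, and define the \emph{cumulative weight}
\[
F(\qb)=\sum_{\bid\leq\qb}w(\bid).
\]

\begin{lemma}\label{lem:F}
We have $F(\qb)=\|\xb(-\ones)\|_1-\|\xb(\qb)\|_1$, and $F$ is non-decreasing. Moreover, for all $\bid\in\Z^n$,
\begin{equation}\label{eq:inversion}
w(\bid)=\sum_{S\subseteq[n]}(-1)^{|S|}F(\bid-\eb^S).
\end{equation}
\end{lemma}
\begin{proof}
A bid $\bid$ demands the reject good at $\qb+\db$ exactly when $\bid\leq\qb$, and every other bid contributes $w(\bid)$ items. Hence $\|\xb(\qb)\|_1+F(\qb)$ is the total weight of the list, whatever $\qb$ is. As $F(-\ones)=0$, this gives the first claim, and LAD then gives the second. Finally, a bid $\cb$ contributes
\[
w(\cb)\prod_{i\in[n]}\bigl(\chi(c_i\leq b_i)-\chi(c_i\leq b_i-1)\bigr)=w(\cb)\,\chi(\cb=\bid)
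\]
to the right-hand side of \eqref{eq:inversion}.
\end{proof}

After one initial query, each value of $F$ thus costs one query. If $M$ is not given, we search along the diagonal for prices at which nothing is demanded, as proposed in \cite{GLM22}. The next lemma justifies this.

\begin{lemma}\label{lem:M}
If $\xb(m\ones)=\bm{0}$, then every bid satisfies $\bid\leq m\ones$.
\end{lemma}
\begin{proof}
Suppose $q_i\geq m$, and let $\qb'$ be the entrywise maximum of $\qb$ and $m\ones$. LAD gives $\xb(\qb')=\bm{0}$, and as $q'_i=q_i$, GS gives $x_i(\qb)=0$. Raising the price of good $i$ therefore leaves the utility of $\xb(\qb)$ unchanged and increases that of no other bundle. So $\xb(\qb+\eb^i)=\xb(\qb)$, and hence $F(\qb+\eb^i)=F(\qb)$. For any $\bid$ with $b_i>m$, the terms of \eqref{eq:inversion} now cancel in pairs $S$, $S\cup\{i\}$, giving $w(\bid)=0$.
\end{proof}

Since $\xb(m\ones)=\bm{0}$ for all $m\geq M$, trying $m=1,2,4,\ldots$ yields a bound $m\leq2M$ on the bid entries after $O(\log M)$ queries. From now on we treat $M$ as known.

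\section{Learning Positive Bids}\label{sec:positive}
We first express the positive-bid algorithm of \cite{GLM22} in terms of $F$. Later sections do not depend on it.

\begin{theorem}
A list of at most $B$ positive bids can be learnt with $O(nB\log M)$ queries.
\end{theorem}
\begin{proof}
Start at $\qb=M\ones$. If $F(\qb)=0$, the list is empty. Otherwise, for $i=1,\ldots,n$ in turn, use binary search to lower $q_i$ as far as possible subject to $F(\qb)>0$. At the end, some bid satisfies $\bid\leq\qb$. Any such bid equals $\qb$, since $b_i<q_i$ would have let us lower $q_i$ further. We have thus found a bid $\qb$, and its weight $F(\qb)$, with $O(n\log M)$ queries. Subtract its contribution from all later values of $F$, and repeat.
\end{proof}

\section{Learning Positive and Negative Bids}\label{sec:general}
Algorithm~\ref{alg:main} maintains, for each good $i\in[n]$, a set $X_i\subseteq[M]_0$ that contains $0$. This set divides $[M]_0$ into intervals of consecutive integers, one starting at each element of $X_i$. A \emph{cell} is a product of $n$ such intervals, one for each good. The cells partition $[M]_0^n$, and each has a lowest corner $\lb$ and a highest corner $\ub$. Values of $F$ are stored, so no point is queried twice.

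\begin{algorithm}[ht]
\caption{Learning a Valid Bid List}\label{alg:main}
\begin{algorithmic}[1]
\STATE Set $X_i=\{0\}$ for all $i\in[n]$.
\WHILE{some cell has $F(\lb)\neq F(\ub)$}
  \STATE Take any path from $\lb$ to $\ub$ in which every step adds a unit vector.
  \STATE Binary search along the path for a step from $\qb-\eb^i$ to $\qb$ with $F(\qb-\eb^i)\neq F(\qb)$.
  \STATE Add $q_i$ to $X_i$.
\ENDWHILE
\RETURN the weights \eqref{eq:inversion}, taking $F$ to be constant on each cell and $0$ at points with a negative entry.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Let $K=\min\{B,M\}$. Algorithm~\ref{alg:main} learns any valid list of at most $B$ bids in $[M]_0^n$ using at most $1+2(K+1)^n+nK\lceil\log(nM)\rceil$ queries.
\end{theorem}
\begin{proof}
Consider one iteration. The value $q_i$ is not yet in $X_i$, because $\qb-\eb^i$ and $\qb$ lie in the same cell. It is the $i$-th entry of some bid, because the non-zero number $F(\qb)-F(\qb-\eb^i)$ is the total weight of the bids $\bid\leq\qb$ with $b_i=q_i$. So each $X_i$ grows at most $K$ times, and there are at most $nK$ iterations.

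When the loop ends, every point $\qb$ of a cell satisfies $F(\lb)\leq F(\qb)\leq F(\ub)=F(\lb)$ by Lemma~\ref{lem:F}. Hence $F$ is indeed constant on each cell, and the output is correct.

It remains to count queries. A path has at most $nM$ steps, so each binary search makes at most $\lceil\log(nM)\rceil$ queries. Splitting an interval preserves its endpoints, so a point that is the lowest or highest corner of a cell remains so until the end. There are then at most $(K+1)^n$ cells, so the corners cost at most $2(K+1)^n$ queries over the whole run. One further query is made for $\xb(-\ones)$.
\end{proof}

Theorem~\ref{thm:upper} implies \eqref{eq:old-upper}, since $\log(nM)\leq n\log M$ and $(B+1)^n\leq2^nB^n\leq2^nn!\binom{Bn^2}{n}$. We remark that the last line of the algorithm need only evaluate \eqref{eq:inversion} on $X_1\times\cdots\times X_n$, as the terms cancel in pairs if some $b_i\notin X_i$.

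\section{Lower Bounds}\label{sec:lower}
By Observation~\ref{obs:generic}, we take all queries in this section to be generic. In every list we construct, the absolute values of the weights sum to at most $B$. The bounds therefore also hold if $B$ counts bids of weight $\pm1$ with multiplicity. We begin with the logarithmic term, for which we place bids on one axis, as in \cite{GLM22}.

\begin{theorem}\label{thm:log}
If $B\leq M$, then $Q_n(B,M)\geq B\log\lfloor M/B\rfloor$, even if all bids are known to be positive.
\end{theorem}
\begin{proof}
Let $L=\lfloor M/B\rfloor$, and split $[BL]$ into $B$ blocks of $L$ consecutive integers. Choose one number $t$ from each block and place a bid of weight $1$ at $t\eb^1$. This gives $L^B$ lists, all valid by Theorem~\ref{thm:valid}.

Given a query $\pb$, let $\theta=p_1+\max\{0,-p_2,\ldots,-p_n\}$. The bid $t\eb^1$ demands good $1$ if $t>\theta$, and otherwise demands a good that does not depend on $t$. At most one block has elements on both sides of $\theta$, so the query has at most two possible answers. Distinguishing the lists thus takes at least $\log(L^B)$ queries.
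\end{proof}

\subsection{The Gadget as an Alternating Sum}
The island gadget of \cite{GLM22} places bids of alternating sign on the vertices of two unit cubes. We slide the cubes together until they share a vertex. The gadget then treats the reject good in the same way as the other goods.

\begin{definition}
Let $\zb\in\Z^n$. The \emph{gadget} $\gadget_{\zb}$ is the sum, over all $\sv=(s_0,\ldots,s_n)\in\{0,1\}^{n+1}$, of a bid of weight $(-1)^{s_0+\cdots+s_n}$ at
\[
\bid^{\sv}=\zb+(s_1-s_0,\ldots,s_n-s_0).
\]
\end{definition}

The gadget is not the empty list, since exactly one $\sv$ gives the vector $\zb+\eb^1$.

\begin{lemma}\label{lem:gadget}
Let $\pb\in\R^n$, let $I\subseteq[n]_0$ be non-empty, and write $\omega=\omega_{\gadget_{\zb}}(I;\pb)$.
\begin{enumerate}
\item[(a)] If $\omega\neq0$, then $\|\pb-\zb\|_\infty\leq1$.
\item[(b)] If $I=\{i,j\}$ with $i\neq j$ and $\omega<0$, then $\omega=-1$ and $p_i-p_j\in\Z$.
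\end{enumerate}
\end{lemma}
\begin{proof}
Put $y_\ell=z_\ell-p_\ell$ for $\ell\in[n]_0$, so that $y_0=0$. The surplus of $\bid^{\sv}$ on good $\ell\in[n]_0$ is $y_\ell+s_\ell-s_0$. Hence $\bid^{\sv}$ demands every good in $I$ if and only if the numbers $y_i+s_i$, $i\in I$, have a common value $t$, and $y_\ell+s_\ell\leq t$ for all $\ell\notin I$.

Fix a choice of $(s_i)_{i\in I}$ for which such a common value $t$ exists. The remaining entries of $\sv$ are constrained independently of each other, so this choice contributes
\[
\prod_{i\in I}(-1)^{s_i}\prod_{\ell\notin I}\bigl(\chi(y_\ell\leq t)-\chi(y_\ell+1\leq t)\bigr)
=\prod_{i\in I}(-1)^{s_i}\prod_{\ell\notin I}\chi(t-1<y_\ell\leq t)
\]
to $\omega$. If this is non-zero, all of $y_0,\ldots,y_n$ lie in $[t-1,t]$. As $y_0=0$, this proves (a). For (b), a negative contribution equals $-1$, and requires $s_i\neq s_j$ and $s_j-s_i=y_i-y_j$. At most one choice of $(s_i,s_j)$ meets these conditions, and if one does, $p_i-p_j$ is an integer.
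\end{proof}

\subsection{Hiding the Gadget in a Valid List}\label{sec:adversary}
Fix an integer $k\geq1$. We hide the gadget at one of the $k^n$ points of $Z=\{1,3,\ldots,2k-1\}^n$, so that its bids lie in $[2k]_0^n$. To offset its negative weights, we use the \emph{boundary bids} of \cite{GLM22}. Let $\cover$ be the list that gives weight $1$ to every vector of the form
\[
t\eb^i\quad\text{or}\quad 2k\eb^i+t\eb^j,\qquad\text{where } t\in[2k]_0,\ i\in[n] \text{ and } j\in[n]\setminus\{i\}.
\]
It has at most $n^2(2k+1)$ bids, and it is valid because they are all positive.

\begin{lemma}\label{lem:covered}
The list $\cover+\gadget_{\zb}$ is valid for every $\zb\in Z$.
\end{lemma}
\begin{proof}
We apply Theorem~\ref{thm:valid}. Suppose $\omega_{\gadget_{\zb}}(\{i,j\};\pb)<0$. By Lemma~\ref{lem:gadget}, this weight is $-1$, and we have $\pb\in[0,2k]^n$ and $p_i-p_j\in\Z$. It suffices to find one bid of $\cover$ that demands both $i$ and $j$ at $\pb$. If one of the goods, say $j$, is the reject good, take $p_i\eb^i$. Otherwise, assume $p_i\geq p_j$ and take $2k\eb^i+(2k-p_i+p_j)\eb^j$. In either case the bid has the same non-negative surplus on $i$ and $j$, and surplus $-p_\ell\leq0$ on every other good $\ell$.
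\end{proof}

\begin{theorem}\label{thm:lower}
Let $k\geq1$ and $M\geq2k$. If $B\geq2^{n+1}+n^2(2k+1)$, then $Q_n(B,M)\geq k^n$. If the unknown list need not be valid, then $k^n$ queries are required as soon as $B\geq2^{n+1}$.
\end{theorem}
\begin{proof}
Answer every query according to $\cover$. A generic price vector has no integer entry among $p_1,\ldots,p_n$, so it lies in at most one of the cubes $\zb+[-1,1]^n$ with $\zb\in Z$. After fewer than $k^n$ queries, the cube of some $\zb$ contains no query. By Lemma~\ref{lem:gadget}(a), applied to singletons $I$, the answers are then consistent with both of the distinct valid lists $\cover$ and $\cover+\gadget_{\zb}$. For the second claim, replace $\cover$ by the empty list.
\end{proof}

To compare this with \eqref{eq:old-lower}, let $A=(B-2^{n+1})/n^2$ and $M\geq A$. For $A\geq4$ we may take $k=\lfloor(A-1)/2\rfloor\geq A/8$, and for $0\leq A<4$ the bound $(A/8)^n$ is less than $1$. For lists that need not be valid, we may take $k=\lfloor M/2\rfloor\geq M/4$. We can now deduce the main theorem.

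\begin{corollary}\label{cor:main}
Fix $n\geq2$ and let $K=\min\{B,M\}$. Then $Q_n(B,M)=\Theta(K^n+K\log M)$. In particular, for $M\geq B$, learning strong substitutes demand takes
\[
\Theta(B^n+B\log M)
\]
queries. The same holds for $n=1$ when $M\geq B^2$.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, write $Q=Q_n(B,M)$ and note that $Q\geq Q_n(K,M)\geq1$. Once $K$ exceeds a constant depending on $n$, Theorem~\ref{thm:lower} applies with $k=\lfloor(K-2^{n+1}-n^2)/(2n^2)\rfloor\leq M/2$. Hence $Q=\Omega(K^n)$. Next, since $\lfloor M/K\rfloor\geq M/(2K)$, Theorem~\ref{thm:log} gives
\[
K\log M\leq Q+K\log(2K).
\]
If $n\geq2$, the last term is at most $K^2=O(Q)$. If $n=1$ and $M\geq B^2$, it is at most $K+\frac12K\log M$, where $K=O(Q)$. In both cases, $K\log M=O(Q)$.
\end{proof}

\section{Conclusions}
Given a bound on the bids, learning a valid list amounts to learning a monotone step function on a grid. The algorithm needs to be told only how many items the bidder would buy, not which ones, and the only property of strong substitutes it uses is the law of aggregate demand. For a fixed number $n\geq2$ of goods, seeing the whole bundle therefore saves at most a constant factor. When $n$ grows, a gap remains between the term $2(B+1)^n$ in our upper bound and the lower bound of roughly $(B/(2n^2))^n$. It would be interesting to close it.

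\end{document}
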